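\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frC}{\mathfrak{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\Sine}{\mathcal{S}}
\newcommand{\Half}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{\mathit{Cl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the factors of Shintani's ray class invariant:\\
a proof by specialization}
\author{Claude}
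\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamamoto factored Shintani's invariant of a totally real field as
$X(\frC)=X_1(\frC)\cdots X_n(\frC)$, showed that the factors depend on the ray
class $\frC$ alone, and determined how they vary with its signature.
We give a short proof of all three results (Theorems \ref{thm:fac},
\ref{thm:ind} and \ref{thm:rel}). The last and hardest comes from cutting and
pasting two fundamental domains $D$ and $(\lambda+u)D$ for large integers $u$.
This gives an identity between rational functions of $u$, in which we
put $u=0$.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a totally real number field $F$, with real embeddings
$x\mapsto x^{(i)}$ ($i=1,\ldots,n$), and a nonzero ideal
$\frf\subsetneq O_F$. For each $i$ pick $\mu_i\in 1+\frf$ which is negative at
the $i$-th place and positive at the others, and let $\mu=\mu_1\cdots\mu_n$.
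The \emph{Shintani invariant} of a narrow ray class $\frC\in\Cl_F(\frf)$ is
given in terms of partial zeta functions by
\[
X(\frC)=\exp\bigl(-\zeta'(0,\frC)+(-1)^n\zeta'(0,\mu\frC)\bigr).
\]
Its interest comes from the rank one case of the Stark conjecture. If a
character $\chi$ of $\Cl_F(\frf)$ has $\chi(\mu_i)=1$ for exactly one index
$i$, then
\begin{equation}\label{eq:L}
L'(0,\chi)=-\frac12\sum_{\frC}\chi(\frC)\log X(\frC).
\end{equation}

The results to be proved are due to Yamamoto \cite{Yamamoto}. Take an integral
ideal $\fra_0\in\frC$ and a totally positive $z\in F$, and put
$\frb=z\fra_0^{-1}\frf$. Take also a Shintani cone decomposition $\Phi$
(see \ref{subsec:domain}) and generators $\gen\sigma\subset\frb$ for each
$\sigma\in\Phi$. With $\Pi_\sigma$ the parallelotope on these generators and
$\Sine$ the multiple sine function, set
\begin{equation}\label{eq:Xi}
X_i(\frC)=\prod_{\sigma\in\Phi}\ \prod_{v\in\Pi_\sigma\cap(z+\frb)}
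\Sine\bigl(v^{(i)},(\gen\sigma)^{(i)}\bigr).
\end{equation}
Theorem \ref{thm:fac} is the factorization
\begin{equation}\label{eq:main1}
X(\frC)=X_1(\frC)\cdots X_n(\frC).
\end{equation}
Theorem \ref{thm:ind} says that none of the choices affects $X_i(\frC)$.
Theorem \ref{thm:rel} is the sign rule
\begin{equation}\label{eq:main3}
X_i(\mu_i\frC)=X_i(\frC),\qquad
X_i(\mu_j\frC)=X_i(\frC)^{-1}\quad(j\ne i).
\end{equation}
As a consequence, $X$ may be replaced by $X_i$ in \eqref{eq:L}, because for
$k\neq i$ the terms of $\sum\chi(\frC)\log X_k(\frC)$ change sign under
$\frC\mapsto\mu_i\frC$.

Our argument is as follows. We write $\log X_i(\frC)$ as the value, on a
fundamental domain $D$, of an additive function of sets which is invariant
under units. Cutting and pasting shows that it has the same value on $D$ and on
$\lambda D$ if $\lambda$ is totally positive. The sign rule asks for a
comparison of $D$ with $\mu_jD$, and these lie in different orthants. But after
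a Laplace transform the cut-and-paste identity is algebraic in $\lambda$, so it
persists when $\lambda$ is no longer totally positive. The exponent $-1$ in
\eqref{eq:main3} is then the sign of the norm of $\mu_j$.

\bigskip
For $n=2$, the formulas \eqref{eq:main1} and \eqref{eq:main3} go back to
Shintani \cite{Shintani77} and Arakawa \cite{Arakawa}. In general degree,
Yamamoto deduces \eqref{eq:main1} from Shintani's formula for $\zeta'(0)$ and
an Euler characteristic computation. For \eqref{eq:main3} he uses a cocycle
relation between oriented cones, a prism decomposition, a pairing of facets,
and the order of the pole of an $(n-1)$-fold series over units.
Kashio \cite{Kashio} proved an analogue of \eqref{eq:main3}, up to roots of
units, for Yoshida's invariants. His proof rests on the construction of a
domain $D$ and an element $\nu$ for which $D\amalg\nu D$ is a sum of
differences of unit translates \cite[Lemma 3 and \S4]{Kashio}.
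Hirose obtained relations of this kind from chain complexes of cones
\cite{Hirose13}, and treated them by group homology in \cite{Hirose16}, using
the cocycle theorem of \cite{CDG} and the signed fundamental domains of
\cite{DF}.

Our Proposition \ref{prop:key} is a form of the same relation. What appears to
be new is its proof by specialization. It needs no cocycle relation, chain
homotopy or matching of facets, and the cones of $\Phi$ need not form a fan.
The other devices are borrowed. The Mellin integral and its division into
sectors are Shintani's \cite{Shintani76}. The half-open cones of
\ref{subsec:half} are Yamamoto's upper and lower closures, an idea found
earlier by Colmez (see \cite{CDG}), and \eqref{eq:recip} is the simplicial case
of Stanley's reciprocity. Cutting and pasting of Shintani domains is standard
(see e.g.\ \cite{Dasgupta}). The rational functions of \ref{subsec:laplace} are
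those of Sczech \cite{Sczech}; see also \cite{GS}.

\subsection{Notation}\label{subsec:notation}
We view $F$ as a subring of $\R^n$. We write $N(x)=\prod x^{(i)}$ and
$\ip{x}{y}=\sum x^{(i)}y^{(i)}$, and $e_1,\ldots,e_n$ for the standard basis.
Put $\Half_i=\{x\in\R^n\mid x^{(i)}>0\}$ and $\R^n_+=\bigcap_i\Half_i$.
The group of totally positive units in $1+\frf$ is called $E$, and $\one_P$ is
the characteristic function of a set $P$.

A \emph{cone} is a set $\sigma=\{\sum x_k\omega_k\mid x_k>0\}$, where the
generators $\gen\sigma=(\omega_1,\ldots,\omega_d)$ are linearly independent
elements of $F$ and $d=d(\sigma)\geq1$. We put
\[
\abs{\sigma}=\omega_1+\cdots+\omega_d,\qquad
\Pi_\sigma=\Bigl\{\sum x_k\omega_k\Bigm|0<x_k\leq1\Bigr\}.
\]
A \emph{polyhedral set} is a finite disjoint union of cones. A \emph{rational
hyperplane} is one with an equation $\ip{a}{x}=0$, $a\in F^\times$.
Elements of $F^\times$ have no zero coordinate. Hence the generators of a cone
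in $\Half_i$ lie in $\Half_i$, and \emph{no rational hyperplane contains
$e_i$}.

From convex geometry we use one fact: a pointed closed polyhedral cone can be
triangulated without adding new edges \cite[Chapter 3]{BR}. In particular, the
intersection of two polyhedral sets is polyhedral.

\section{Multiple sine functions and generating functions}
In this section $\Lambda=z+\frb\subset F$ is any coset of a fractional ideal
with $0\notin\Lambda$, and $P$ is a polyhedral set in $\Half_i$.

\subsection{The generating function}
Decompose $P$ into cones $\sigma$ with generators in $\frb$. Call $t\in\R^n$
\emph{positive on $P$} if $\ip{\omega}{t}>0$ for all these generators $\omega$;
this holds for $t$ near $e_i$. The translates of $\Pi_\sigma$ by sums of
generators tile $\sigma$, so for such $t$
\begin{equation}\label{eq:G}
G_{P,\Lambda}(t):=\sum_{\beta\in P\cap\Lambda}e^{-\ip{\beta}{t}}
=\sum_\sigma\sum_{v\in\Pi_\sigma\cap\Lambda}
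\frac{e^{-\ip{v}{t}}}{\prod_{\omega\in\gen\sigma}(1-e^{-\ip{\omega}{t}})}.
\end{equation}
Thus $G_{P,\Lambda}$ continues to a meromorphic function on $\C^n$, which
depends only on the set $P\cap\Lambda$. We shall work with the odd function
\begin{equation}\label{eq:K}
\begin{split}
K_{P,\Lambda}(t)&:=G_{P,\Lambda}(-t)-G_{P,\Lambda}(t)\\
&\phantom{:}=\sum_\sigma\sum_{v\in\Pi_\sigma\cap\Lambda}
\frac{-e^{-\ip{v}{t}}+(-1)^{d(\sigma)}e^{-\ip{\abs{\sigma}-v}{t}}}
{\prod_{\omega\in\gen\sigma}(1-e^{-\ip{\omega}{t}})}.
\end{split}
\end{equation}

\begin{lem}\label{lem:mellin}
Let $y$ vary in a compact set $Y$ of vectors positive on $P$. Then
\[
M(s,y)=\int_0^\infty K_{P,\Lambda}(ry)\,r^{s-1}dr\qquad(\re s>n)
\]
extends to all $s\in\C$ other than the odd integers, as a function holomorphic
in $s$ and continuous in $(s,y)$.
\end{lem}
\begin{proof}
Since $0$ and $\abs{\sigma}$ are not in $\Lambda$, both $v$ and
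$\abs{\sigma}-v$ in \eqref{eq:K} are nonzero points of the closure of $\sigma$.
So $K_{P,\Lambda}(ry)$ decays exponentially as $r\to\infty$, uniformly on $Y$.
For small $\delta>0$, the function $r^nK_{P,\Lambda}(ry)$ is holomorphic in $r$
and continuous in $(r,y)$ on $\{\abs{r}\leq2\delta\}\times Y$. Hence
$K_{P,\Lambda}(ry)=\sum_{m\geq-n}c_m(y)r^m$ with continuous coefficients
$c_m(y)=O((2\delta)^{-m})$, and only odd $m$ occur. The extension is
\[
M(s,y)=\sum_{m\text{ odd}}c_m(y)\frac{\delta^{s+m}}{s+m}
+\int_\delta^\infty K_{P,\Lambda}(ry)\,r^{s-1}dr.\qedhere
\]
\end{proof}

\subsection{Sums of logarithms of multiple sines}
For positive reals $a=(a_1,\ldots,a_d)$ with sum $\abs{a}$, and for $x>0$,
Barnes' zeta function $\zeta_d(s,x,a)=\sum_{m_k\geq0}(x+\sum m_ka_k)^{-s}$
satisfies
\begin{equation}\label{eq:barnes}
\Gamma(s)\zeta_d(s,x,a)
=\int_0^\infty\frac{e^{-xr}}{\prod_k(1-e^{-a_kr})}\,r^{s-1}dr
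\qquad(\re s>d).
\end{equation}
For $0<x<\abs{a}$, the multiple sine function \cite{KK} is defined by
\[
\log\Sine(x,a)=-\zeta_d'(0,x,a)+(-1)^d\zeta_d'(0,\abs{a}-x,a).
\]
With $M$ as in Lemma \ref{lem:mellin}, we put
\[
I_i(P,\Lambda):=M(0,e_i).
\]

\begin{prop}\label{prop:I}
\begin{enumerate}
\item[\upshape(i)] For every decomposition of $P$ into cones $\sigma$ with
generators in $\frb$,
\[
I_i(P,\Lambda)=\sum_\sigma\sum_{v\in\Pi_\sigma\cap\Lambda}
\log\Sine\bigl(v^{(i)},(\gen\sigma)^{(i)}\bigr).
\]
\item[\upshape(ii)] A relation $\sum c_m\one_{P_m}=0$ among finitely many
polyhedral sets in $\Half_i$ implies $\sum c_mI_i(P_m,\Lambda)=0$.
\item[\upshape(iii)] If $\lambda\in F\cap\Half_i$, then
$I_i(\lambda P,\lambda\Lambda)=I_i(P,\Lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:barnes}, the sum in (i) is the derivative of
$M(s,e_i)/\Gamma(s)$ at $s=0$, and this is $M(0,e_i)$. In (ii), the series
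\eqref{eq:G} gives $\sum c_mG_{P_m,\Lambda}=0$ near $e_i$, hence everywhere.
In (iii), we have $G_{\lambda P,\lambda\Lambda}(t)=G_{P,\Lambda}(\lambda t)$
and $\lambda e_i=\lambda^{(i)}e_i$, so $M(s,e_i)$ is multiplied by
$(\lambda^{(i)})^{-s}$.
\end{proof}

\section{Factorization of $X(\frC)$}
\subsection{Cosets attached to a ray class}\label{subsec:coset}
For $\fra_0$, $z$ and $\frb$ as in the introduction, we say that
$\Lambda=z+\frb$ is \emph{attached} to $\frC$. It does not contain $0$, since
$\fra_0$ is prime to $\frf\neq O_F$. The integral ideals of $\frC$ are the
$\beta z^{-1}\fra_0$ with $\beta\in\Lambda\cap\R^n_+$, so
\begin{equation}\label{eq:zeta}
\zeta(s,\frC)=N(\frb^{-1}\frf)^{-s}
\sum_{\beta\in(\Lambda\cap\R^n_+)/E}N(\beta)^{-s}.
\end{equation}
For $\alpha\in1+\frf$ we have $\alpha z\equiv z\pmod\frb$. This has three
consequences. First, $\eps\Lambda=\Lambda$ for $\eps\in E$. Second,
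$\mu_j^{-1}\Lambda$ is attached to $\mu_j\frC$, through the data
$(\mu_j\fra_0,z)$. Third, $-\Lambda$ is attached to $\mu\frC$, through the data
$(\mu\fra_0,-\mu z)$.

\subsection{Shintani domains}\label{subsec:domain}
A \emph{Shintani domain} is a polyhedral set $D$ with
$\R^n_+=\coprod_{\eps\in E}\eps D$. One exists by
\cite[Proposition 4]{Shintani76}. The collection $\Phi$ in \eqref{eq:Xi} is any
finite decomposition of such a $D$ into cones, and Proposition \ref{prop:I}(i)
reads
\begin{equation}\label{eq:XI}
\log X_i(\frC)=I_i(D,\Lambda).
\end{equation}

Let $B_c=\{x\in\R^n_+\mid x^{(k)}\leq c\,x^{(l)}\text{ for all }k,l\}$.
Every polyhedral or compact subset of $\R^n_+$ lies in some $B_c$. Moreover
\begin{equation}\label{eq:finite}
B_c\cap\eps B_c\neq\emptyset\quad\text{for only finitely many }\eps\in E,
\end{equation}
since such an $\eps$ lies in $B_{c^2}$ and has norm $1$, so that its conjugates
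are bounded.

\begin{lem}\label{lem:cut}
For Shintani domains $D$ and $D'$ we have $I_i(D,\Lambda)=I_i(D',\Lambda)$.
\end{lem}
\begin{proof}
The polyhedral sets $Q_\eps=D'\cap\eps D$ are empty for almost all $\eps$, and
\begin{equation}\label{eq:cut}
D'=\coprod_\eps Q_\eps,\qquad D=\coprod_\eps\eps^{-1}Q_\eps.
\end{equation}
Apply Proposition \ref{prop:I}(ii), (iii) and $\eps\Lambda=\Lambda$.
\end{proof}

\subsection{Half-open cones}\label{subsec:half}
Fix $i$. For a polyhedral set $P\subset\Half_i$, define
$P^\pm\subset\R^n\setminus\{0\}$ by
\begin{equation}\label{eq:pm}
\one_{P^\pm}(x)=\lim_{\delta\to+0}\one_P(x\pm\delta e_i)\qquad(x\neq0).
\end{equation}
A cone $\sigma$ of dimension less than $n$ lies in a rational hyperplane, so
$\sigma^\pm$ is empty. If $d(\sigma)=n$, then $e_i=\sum a_k\omega_k$ with all
$a_k\neq0$. In that case $\sigma^\pm$ consists of the nonzero points
$\sum x_k\omega_k$ with $x_k\geq0$ when $\pm a_k>0$, and $x_k>0$ otherwise.
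Thus the limit exists, and $P^\pm=\coprod\sigma^\pm$ is a polyhedral set made
of faces of the cones of $P$. For $\lambda\in F\cap\Half_i$ we have
$(\lambda P)^\pm=\lambda P^\pm$, as $\lambda e_i=\lambda^{(i)}e_i$.

\begin{lem}\label{lem:half}
If $D$ is a Shintani domain, then so are $D^+$ and $D^-$, and
\begin{equation}\label{eq:recip}
G_{D^+,\Lambda}(-t)=(-1)^nG_{D^-,-\Lambda}(t).
\end{equation}
\end{lem}
\begin{proof}
The sum $\sum_\eps\one_{\eps D}=1$ is locally finite on $\R^n_+$ by
\eqref{eq:finite}. Taking the limit \eqref{eq:pm} in it gives the first claim.
For an $n$-dimensional cone $\sigma$, let $\Pi^\pm$ be the set of
$\sum x_k\omega_k$ with $x_k\in[0,1)$ when $\pm a_k>0$, and $x_k\in(0,1]$
otherwise. As in \eqref{eq:G},
\[
G_{\sigma^\pm,\pm\Lambda}(t)=\sum_{v\in\Pi^\pm\cap(\pm\Lambda)}
\frac{e^{-\ip{v}{t}}}{\prod_{k}(1-e^{-\ip{\omega_k}{t}})}.
\]
Changing $t$ to $-t$ multiplies each term by $(-1)^n$ and replaces $v$ by
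$\abs{\sigma}-v$. Since $v\mapsto\abs{\sigma}-v$ maps $\Pi^+\cap\Lambda$ onto
$\Pi^-\cap(-\Lambda)$, summing over $\sigma$ gives \eqref{eq:recip}.
\end{proof}

\subsection{The factorization formula}
\begin{thm}\label{thm:fac}
We have $X(\frC)=X_1(\frC)\cdots X_n(\frC)$.
\end{thm}
\begin{proof}
Put $Z(s)=N(\frb^{-1}\frf)^s\bigl(-\zeta(s,\frC)+(-1)^n\zeta(s,\mu\frC)\bigr)$,
and form $D^\pm$ with $i=1$, say. By \eqref{eq:recip},
\[
K_{D^+,\Lambda}=-G_{D^+,\Lambda}+(-1)^nG_{D^-,-\Lambda}.
\]
Use $D^+$ as the fundamental domain in \eqref{eq:zeta} for $\frC$, and $D^-$
for $\mu\frC$. Termwise integration gives, for $\re s>1$,
\[
\Gamma(s)^nZ(s)=\int_{\R^n_+}K_{D^+,\Lambda}(t)N(t)^{s-1}dt.
\]
On the region where $t^{(k)}$ is the largest coordinate, substitute $t=ry$ with
$r>0$ and $y\in Y_k=\{y\in[0,1]^n\mid y^{(k)}=1\}$. Every $y\in Y_k$ is
positive on $D^+$. With $M$ as in Lemma \ref{lem:mellin} for $P=D^+$, we get
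\[
s^{n-1}\Gamma(s)^nZ(s)=\sum_{k=1}^n\int_{Y_k}M(ns,y)\,s^{n-1}N(y)^{s-1}dy.
\]
By that lemma, this identity continues to all $s$ with $\re s>0$ and $ns$ not
an odd integer. For $s>0$, the measure $s^{n-1}N(y)^{s-1}dy$ on $Y_k$ has total
mass $1$, and it concentrates at $e_k$ as $s\to+0$. Since $s\Gamma(s)\to1$, we
obtain
\[
\lim_{s\to+0}\frac{Z(s)}{s}=\sum_{k=1}^nM(0,e_k)=\sum_{k=1}^nI_k(D^+,\Lambda).
\]
Hence $Z(0)=0$, and the left side is $\log X(\frC)$. The right side is
$\sum_k\log X_k(\frC)$ by Lemma \ref{lem:cut} and \eqref{eq:XI}.
\end{proof}

\section{Independence of the choices}
\begin{thm}\label{thm:ind}
The product \eqref{eq:Xi} is the same for all choices of $\fra_0$, $z$, $\Phi$
and the generators.
\end{thm}
\begin{proof}
By \eqref{eq:XI} and Lemma \ref{lem:cut}, only the coset $\Lambda$ can matter.
Let $\Lambda'$ come from other data $(\alpha\fra_0,z')$, where $\alpha$ is
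totally positive and congruent to $1$ modulo $\frf$ at the primes dividing
$\frf$. Both $\alpha$ and $1$ lie in $\fra_0^{-1}$, and $\fra_0$ is prime to
$\frf$, so $\alpha-1\in\fra_0^{-1}\frf$. Therefore
\[
\Lambda'=z'\alpha^{-1}(\alpha+\fra_0^{-1}\frf)=\lambda\Lambda,\qquad
\lambda=z'/(\alpha z)\in F\cap\R^n_+.
\]
As $\lambda^{-1}D$ is a Shintani domain, Proposition \ref{prop:I}(iii) and
Lemma \ref{lem:cut} give
$I_i(D,\Lambda')=I_i(\lambda^{-1}D,\Lambda)=I_i(D,\Lambda)$.
\end{proof}

\section{Change of signature}
It remains to prove the sign rule.

\begin{thm}\label{thm:rel}
We have $X_i(\mu_i\frC)=X_i(\frC)$, and $X_i(\mu_j\frC)=X_i(\frC)^{-1}$ for
$j\neq i$.
\end{thm}

We fix $i$, a coset $\Lambda$ attached to $\frC$, and a Shintani domain
$D=\coprod_{\sigma\in\Phi}\sigma$. The sets $P^\pm$ are formed with $e_i$.

\subsection{Laplace transforms}\label{subsec:laplace}
For $\omega_1,\ldots,\omega_n\in F^\times$, possibly linearly dependent,
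consider the rational function
\[
[\omega_1,\ldots,\omega_n](t)=
\frac{\det(\omega_1,\ldots,\omega_n)}{\ip{\omega_1}{t}\cdots\ip{\omega_n}{t}}.
\]
Let $V$ be the additive group of rational functions which these generate.
An element $\lambda\in F^\times$ acts on $V$ by
$(\lambda_*R)(t)=N(\lambda)R(\lambda t)$, that is,
\[
\lambda_*[\omega_1,\ldots,\omega_n]=[\lambda\omega_1,\ldots,\lambda\omega_n].
\]
For a polyhedral set $P\subset\Half_i$ and $\re t$ near $e_i$, put
$\widehat P(t)=\int_Pe^{-\ip{x}{t}}dx$. An $n$-dimensional cone has
$\widehat\sigma=\sign(\det\gen\sigma)\,[\gen\sigma]$, and a cone of lower
dimension has $\widehat\sigma=0$. Hence $\widehat P\in V$, and
\begin{equation}\label{eq:sign}
\widehat{\lambda P}=\sign N(\lambda)\cdot\lambda_*\widehat P
\qquad(\lambda\in F\cap\Half_i).
\end{equation}

\begin{lem}\label{lem:J}
There is a homomorphism $J\colon V\to\R$ with $J(\widehat P)=I_i(P^+,\Lambda)$
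for all polyhedral sets $P\subset\Half_i$. It satisfies $J(\eps_*R)=J(R)$ for
$\eps\in E$.
\end{lem}
\begin{proof}
The $\widehat P$ generate $V$, because $[\omega_1,\ldots,\omega_n]$ is
unchanged when $\omega_k$ is replaced by $-\omega_k$. Suppose that
$\sum c_m\widehat{P_m}=0$, and put $f=\sum c_m\one_{P_m}$. The integrable
function $f(x)e^{-x^{(i)}}$ has Fourier transform zero, so $f=0$ almost
everywhere. Outside finitely many rational hyperplanes $f$ is locally constant,
hence zero. A line $x+\R e_i$ meets each of these hyperplanes only once, so
\eqref{eq:pm} gives $\sum c_m\one_{P_m^+}=0$. By Proposition \ref{prop:I}(ii),
$J$ is well defined. Finally, by \eqref{eq:sign} and
Proposition \ref{prop:I}(iii),
$J(\eps_*\widehat P)=I_i(\eps P^+,\eps\Lambda)=J(\widehat P)$.
\end{proof}

\subsection{Cutting, pasting and specializing}
The following statement puts no condition on the signs of $\lambda$.

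\begin{prop}\label{prop:key}
For every $\lambda\in F^\times$, the function $\lambda_*\widehat D-\widehat D$
is a finite sum of terms $R-\eps_*R$ with $R\in V$ and $\eps\in E$.
\end{prop}

The quadratic case shows the idea. Let $\eps$ generate $E$, let $D$ be the
sector between $1$ and $\eps$, and suppose that $\lambda+u$ lies in it for
large $u$. One gets $(\lambda+u)D$ from $D$ by cutting off the sector between
$1$ and $\lambda+u$ and moving it by $\eps$. Thus
\[
(\lambda+u)_*[1,\eps]-[1,\eps]=\eps_*[1,\lambda+u]-[1,\lambda+u].
\]
Both sides are rational in $u$, so this also holds at $u=0$. In higher degree
we do not know the shapes of the pieces, but we only need their edges to depend
rationally on $u$.

\begin{proof}
Let $u$ run over the integers $u\geq2\max_k\abs{\lambda^{(k)}}$. Then
$\lambda+u\in B_3$, so the sets $(\lambda+u)D$ are Shintani domains, all
contained in one $B_c$. By \eqref{eq:finite} there is a finite set
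$T\subset E$, independent of $u$, outside which
$Q_{\eps,u}=(\lambda+u)D\cap\eps D$ is empty. Now \eqref{eq:cut} and
\eqref{eq:sign} give
\begin{equation}\label{eq:u}
(\lambda+u)_*\widehat D-\widehat D
=\sum_{\eps\in T}
\bigl(\widehat{Q_{\eps,u}}-(\eps^{-1})_*\widehat{Q_{\eps,u}}\bigr).
\end{equation}

Up to a null set, $Q_{\eps,u}$ is the disjoint union of the convex pieces
$(\lambda+u)\sigma\cap\eps\sigma'$, where $\sigma,\sigma'\in\Phi$ have
dimension $n$. The $n$-dimensional cones of $\Phi$ are defined by inequalities
$\ip{a}{x}>0$, with $a$ in a finite set $A\subset F^\times$. So each piece is
defined by the positivity of some of the linear forms
\[
\ip{(\lambda+u)^{-1}a}{x},\qquad\ip{\eps^{-1}a}{x}
\qquad(a\in A,\ \eps\in T).
\]
Write $x$ in a $\Q$-basis of $F$, and multiply the forms of the first kind by
$N(\lambda+u)>0$. All coefficients are then polynomials in $u$ over $\Q$, since
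multiplication by $N(\lambda+u)(\lambda+u)^{-1}$ is the adjugate of
multiplication by $\lambda+u$. An edge of the closure of a piece lies on the
line where $n-1$ independent forms of this list vanish. By Cramer's rule, that
line is spanned by the vector of their signed maximal minors. Hence there is a
finite set $W\subset F[U]$ of nonzero polynomials, independent of $u$, such
that every edge of every piece lies on a line $\R\,w(u)$ with $w\in W$.
After dividing each $w$ by a power of $U$, we may assume that $w(0)\neq0$.

Triangulate the pieces without adding edges. This expresses
$\widehat{Q_{\eps,u}}$ as a sum of terms $\pm[w_1(u),\ldots,w_n(u)]$ with
$(w_1,\ldots,w_n)\in W^n$. No tuple occurs twice, because a cone in $\R^n_+$ is
determined by the lines through its edges. As $T$ and $W$ are finite, there are
only finitely many possibilities for these tuples and signs, and one
possibility occurs for infinitely many $u$. For those $u$, \eqref{eq:u} becomes
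\begin{equation}\label{eq:poly}
(\lambda+u)_*\widehat D-\widehat D
=\sum_m c_m\bigl([\mathbf w_m(u)]-(\eps_m)_*[\mathbf w_m(u)]\bigr),
\end{equation}
a finite sum in which $c_m=\pm1$, $\eps_m\in E$ and $\mathbf w_m\in W^n$ do not
depend on $u$.

Expand $\widehat D$ as $\sum\pm[\gen\sigma]$. Every term of \eqref{eq:poly} is
then a fixed sign times $[p_1(u),\ldots,p_n(u)]$, with $p_k\in F[U]$ and
$p_k(0)\neq0$. Let $\Delta(u,t)$ be the product of all the denominators
$\ip{p_k(u)}{t}$. Multiplied by $\Delta$, \eqref{eq:poly} is an equality of
polynomials in $(u,t)$. It holds for infinitely many $u$, hence for all $u$.
Since $\Delta(0,t)$ is not the zero polynomial, \eqref{eq:poly} holds at $u=0$,
which is the assertion.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rel}}
Let $j\neq i$, so that $\mu_j\in\Half_i$ and $N(\mu_j)<0$. By \eqref{eq:sign},
Proposition \ref{prop:key} and Lemma \ref{lem:J},
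\[
J(\widehat{\mu_jD})=-J\bigl((\mu_j)_*\widehat D\bigr)=-J(\widehat D).
\]
Now $D^+$ is a Shintani domain, and $\mu_j^{-1}\Lambda$ is attached to
$\mu_j\frC$. Hence
\begin{align*}
J(\widehat D)&=I_i(D^+,\Lambda)=\log X_i(\frC),\\
J(\widehat{\mu_jD})&=I_i(\mu_jD^+,\Lambda)=I_i(D^+,\mu_j^{-1}\Lambda)
=\log X_i(\mu_j\frC).
\end{align*}
This proves $X_i(\mu_j\frC)=X_i(\frC)^{-1}$ for every class $\frC$.

Applying this once for each $j\neq i$, we get
$X_i(\mu\frC)=X_i(\mu_i\frC)^{(-1)^{n-1}}$. On the other hand, \eqref{eq:recip}
gives $K_{D^-,-\Lambda}=(-1)^{n-1}K_{D^+,\Lambda}$. Since $-\Lambda$ is
attached to $\mu\frC$, it follows that $X_i(\mu\frC)=X_i(\frC)^{(-1)^{n-1}}$.
Therefore $X_i(\mu_i\frC)=X_i(\frC)$.\qed

\end{document}
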